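\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{invariant*}{Invariant}
\newcommand{\Pu}{P^{\uparrow}}
\newcommand{\Pd}{P^{\downarrow}}

\title{Covering Sequences by Rollercoasters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence is a {\em $k$-rollercoaster} if each of its maximal monotone stretches has at least $k$ elements. Biedl et al.\ showed that any $n\geqslant 8$ distinct numbers contain a $3$-rollercoaster of length at least $\lceil n/2\rceil$, and Kim and Manea recently obtained the tight bound $\lceil n/(k-1)\rceil$ for every $k$ and large $n$. We strengthen these bounds to a Dilworth-type theorem: $k-1$ subsequences that are $k$-rollercoasters suffice to cover {\em all} elements of a sequence, with at most $(k-1)^2$ exceptions. For long sequences there are at most $(k-1)(k-2)$ exceptions, and there are none if the first and last stretches may be short. All of these numbers are optimal. We also give an $O(n\log k)$-time algorithm for a weighted version of the length bound.

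We then turn to the drawing problems from which rollercoasters arose. We show that $2n-2$ points suffice for an $x$-monotone straight-through drawing of an $n$-vertex path, which proves a conjecture of Biedl, Chan, Derka, Jain and Lubiw. For planar L-shaped drawings of $n$-vertex top-view caterpillars we reduce the number of points from $\frac{25}{3}(n+4)$ to $\frac83 n$.
\end{abstract}

\section{Introduction}

A sequence of distinct real numbers splits into {\em runs}, its maximal contiguous monotone parts; two consecutive runs share one element. For $k\geqslant 3$, a {\em $k$-rollercoaster} is a nonempty sequence all of whose runs have at least $k$ elements. In a {\em pseudo-$k$-rollercoaster} the first and the last run are exempt from this requirement. For example, $(1,4,6,9,7,3,2)$ is a $4$-rollercoaster, whereas $(5,1,4,6,9,7)$ is only a pseudo-$4$-rollercoaster. We look for rollercoasters among the subsequences, contiguous or not, of a given sequence $S=(s_1,\dots,s_n)$. We identify $S$ with the set $P$ of points $p_i=(i,s_i)$, and a subsequence with the polygonal {\em chain} that visits its points from left to right. Throughout the paper,
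\[q=k-1.\]

Biedl, Biniaz, Cummings, Lubiw, Manea, Nowotka and Shallit~\cite{BBC} proved that for $n\geqslant 8$ there is always a $3$-rollercoaster of length at least $\lceil n/2\rceil$, and that one can be found in linear time. For $k\geqslant4$ they obtained the length $\frac{n}{2q}-\frac{3k}{2}$. Algorithms for a longest $k$-rollercoaster were studied in~\cite{GMS,KM}, and the worst-case length is now known exactly~\cite{KM}.

\begin{theorem}[Kim and Manea, 2026]\label{thm:KM}
Every sequence of $n\geqslant 2q^2$ distinct real numbers contains a $k$-rollercoaster of length at least $\lceil n/q\rceil$. For $q^2<n<2q^2$ the guaranteed length is $2q-\lfloor\sqrt{2q^2-n}\rfloor$. Both bounds are tight.
\end{theorem}

This is an analogue of the Erd\H{o}s--Szekeres theorem~\cite{ES}, in that it provides one long subsequence. The classical result, however, follows by averaging from a stronger statement that accounts for every element~\cite{Dil}.

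\begin{theorem}[Dilworth, 1950; Erd\H{o}s and Szekeres, 1935]\label{thm:ES}
A sequence of distinct real numbers with no increasing subsequence of length $q+1$ is the union of $q$ decreasing subsequences. In particular, a sequence with no monotone subsequence of length $q+1$ has at most $q^2$ elements.
\end{theorem}

It is natural to ask whether Theorem~\ref{thm:KM} also comes from a cover by $q$ subsequences. For $k=3$ it does: the sweep in~\cite{BBC} covers the sequence by two pseudo-$3$-rollercoasters. For $k\geqslant4$ that sweep discards points, and the proof in~\cite{KM} is a counting argument. Applying Theorem~\ref{thm:KM} greedily $q$ times is only guaranteed to cover about a $1-(1-1/q)^q\leqslant 3/4$ fraction of the elements.

Rollercoasters originate in graph drawing. In a {\em planar L-shaped drawing} of a tree on a point set, the vertices are placed on distinct points, each edge consists of one horizontal and one vertical segment, and edges do not cross. The points are assumed to be in {\em general orthogonal position}: their $x$-coordinates are distinct, and so are their $y$-coordinates. Such a drawing of a path is {\em straight-through} if the path does not bend at any vertex. A {\em top-view caterpillar} consists of a path, the {\em spine}, with two leaves attached to each inner vertex, which must be drawn on opposite sides of the spine. Biedl, Chan, Derka, Jain and Lubiw~\cite{BCD} conjectured that any $2n$ points admit an $x$-monotone straight-through drawing of the $n$-vertex path. The best earlier bounds that we know of are $3n-3$ points for this problem and $\frac{25}{3}(n+4)$ points for $n$-vertex top-view caterpillars, both from~\cite{BBC}.

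\subsection{Our Contributions}

Our main result is the covering theorem for every $k$.

\begin{theorem}\label{thm:main}
Let $k\geqslant3$, and let $S$ be a sequence of $n\geqslant2$ distinct real numbers.
\begin{enumerate}
\item[(a)] $S$ is the union of $q$ pseudo-$k$-rollercoasters, each containing the first and last element of $S$.
\item[(b)] There are at most $q$ $k$-rollercoasters in $S$ that together miss at most $q^2$ elements. If $n\geqslant 2q^2+(q-2)^2$, they can be chosen to miss at most $q(q-1)$ elements.
\item[(c)] If $n>2q^2$, there are $q$ $k$-rollercoasters in $S$, not necessarily distinct, that have total length at least $n$ and together miss at most $2q^2$ elements.
\end{enumerate}
The number $q$ of subsequences and both bounds in (b) are best possible. The subsequences can be computed in time polynomial in $n$ and $k$.
\end{theorem}

The case $k=3$ is essentially contained in~\cite{BBC}; the cases $k\geqslant4$ are new. Taking the longest subsequence in (c) gives the bound $\lceil n/q\rceil$ of Theorem~\ref{thm:KM} for all $n>2q^2$. We do not use that theorem, and we do not recover its range $n\leqslant2q^2$.

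Section~\ref{sec:roller} contains the proof. It also shows that the bound $n/q$ improves by a term linear in the number of monotone subsequences needed to cover $S$, once that number exceeds $5q$. The section ends with a sweep that finds a pseudo-$k$-rollercoaster carrying a $1/q$ fraction of any nonnegative weights. This yields a $k$-rollercoaster of length at least $\lceil n/q\rceil$ in $O(n\log k)$ time for $n>2q^2$, where the algorithm of~\cite{KM} takes $O(n\log (n/q))$ time. In Section~\ref{sec:cat}, which is independent of Section~\ref{sec:roller}, we prove the conjecture of~\cite{BCD} and draw top-view caterpillars on $\frac83n$ points.

\section{Rollercoasters}\label{sec:roller}

An increasing chain is an {\em ascent} and a decreasing chain is a {\em descent}; we speak of a {\em $k$-ascent} or {\em $k$-descent} if it has at least $k$ points. We start with the examples that make Theorem~\ref{thm:main} tight. Let $G(m,h)$ consist of $m$ descents of $h$ points each, every one entirely above and to the right of the previous one. Its longest ascent has $m$ points and its longest descent has $h$ points.

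\begin{proposition}\label{prop:tight}
Any $q-1$ pseudo-$k$-rollercoasters in $G(m,q)$ miss at least $m-2(q-1)^2$ of its $qm$ points. The $q^2$ points of $G(q,q)$ contain no $k$-rollercoaster. For every $n\geqslant q(q-1)$, some sequence of length $n$ has $q(q-1)$ points that lie on no $k$-rollercoaster.
\end{proposition}
\begin{proof}
Since $G(m,q)$ has no $k$-descent, only the first and last run of a pseudo-$k$-rollercoaster in it can descend. Such a chain has at most one ascending run, and hence at most $m+2(q-1)$ points. This gives the first claim. The second is immediate. For the third, take $G(q,q-1)$ followed by an ascent that lies entirely below it. A monotone chain through a point of $G(q,q-1)$ then has at most $q$ points.
\end{proof}

\subsection{A Proof of Theorem~\ref{thm:main}(a)}

We optimize over families of $q$ chains with no condition on run lengths, rewarding visited points and charging $k$ for each ascending run. Flow duality shows that the optimum is at least $n$, and counting crossings shows that it is at most $n$. Equality forces the chains to cover $P$ and to cross each other as often as possible. After an exchange argument, these crossings supply the $k$ points needed on each run. The use of flows is modelled on Frank's proof~\cite{Frank} of the Greene--Kleitman theorem, and the dual solution is analysed with pairs of labels as in Seidenberg's proof~\cite{Sei} of the Erd\H{o}s--Szekeres theorem.

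A {\em track} is a chain in $P$, possibly empty, with the following convention on its runs. If the chain starts or ends with an ascending run, we add a descending run consisting of just that endpoint. A chain with at most one point has a single descending run. Thus the runs of a track can be listed as $X_0,X_1,\dots,X_{2r}$, where $X_i$ ascends exactly when $i$ is odd. We call $r$ the {\em order} of the track. The runs $X_0$ and $X_{2r}$ are {\em outer}, and the others are {\em inner}. The $2r$ points shared by consecutive runs are the {\em turns}.

A {\em system} is a family of $q$ tracks in which every point lies on at most one ascending run and on at most one descending run. Let $\Pu$ and $\Pd$ be the sets of points on ascending and on descending runs, respectively, and let $R$ be the sum of the orders. The {\em value} of the system is
\[|\Pu|+|\Pd|-kR.\]

\subsubsection{A Flow Problem}

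\begin{lemma}\label{lem:flow}
There is a system of value at least $n$.
\end{lemma}
\begin{proof}
We build a network with source $\sigma$, sink $\tau$, and four nodes $u_p,u'_p,d_p,d'_p$ for each $p\in P$. The arcs $u_p\to u'_p$ and $d_p\to d'_p$ have capacity $1$ and profit $1$. The remaining arcs have unbounded capacity:
\begin{itemize}
\item $\sigma\to\tau$, and $\sigma\to d_p$ and $d'_p\to\tau$ for every $p$, with profit $0$;
\item for $p$ to the left of $\bar p$, the arc $u'_p\to u_{\bar p}$ if $p$ is below $\bar p$, and the arc $d'_p\to d_{\bar p}$ otherwise, with profit $0$;
\item for every $p$, the arc $d'_p\to u_p$ with profit $0$, and the arc $u'_p\to d_p$ with profit $-k$.
\end{itemize}
A simple path from $\sigma$ to $\tau$ describes a track. It uses $u_p\to u'_p$ when $p$ is on an ascending run, it uses $d_p\to d'_p$ when $p$ is on a descending run, and it pays $k$ at the end of each ascending run. The only directed cycles are $d_p\to d'_p\to u_p\to u'_p\to d_p$, and they have profit $2-k<0$.

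Consider the problem of sending $q$ units from $\sigma$ to $\tau$ with maximum profit. It is feasible and bounded. Its constraint matrix is totally unimodular and its data are integers, so this linear program and its dual have integral optimal solutions of equal value~\cite[Chapter~19]{Sch}. An optimal integral flow contains no cycle, and therefore decomposes into $q$ simple paths. By the capacities these form a system, whose value is the profit.

The dual program has a potential $\pi(v)$ for each node, where we may fix $\pi(\sigma)=0$, and variables $\alpha_p,\beta_p\geqslant0$ for each point. It minimizes $q\,\pi(\tau)+\sum_p(\alpha_p+\beta_p)$ subject to
\[\pi(u'_p)\geqslant\pi(u_p)+1-\alpha_p,\qquad \pi(d'_p)\geqslant\pi(d_p)+1-\beta_p,\]
and $\pi(w)\geqslant\pi(v)+c$ for every unbounded arc $v\to w$ of profit $c$. Fix an integral optimal solution and put $L=\pi(\tau)$. The arc $\sigma\to\tau$ gives $L\geqslant0$.

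Call $p$ {\em free} if $\alpha_p=\beta_p=0$, and assign to a free point the pair $(a,b)=(\pi(u_p),\pi(d_p))$. The path $\sigma\to d_p\to d'_p\to\tau$ gives $0\leqslant b\leqslant L-1$. The path $d_p\to d'_p\to u_p$ gives $a\geqslant b+1$, and the path $u_p\to u'_p\to d_p$ gives $a\leqslant b+q$. Hence only $qL$ pairs are possible.

Distinct free points receive distinct pairs. Indeed, let $p$ be to the left of $\bar p$. If $p$ is below $\bar p$, then $\pi(u_{\bar p})\geqslant\pi(u'_p)>\pi(u_p)$, and otherwise $\pi(d_{\bar p})\geqslant\pi(d'_p)>\pi(d_p)$. So at most $qL$ points are free. Every other point has $\alpha_p+\beta_p\geqslant1$, and thus the optimum is at least $n$.
\end{proof}

\subsubsection{Run-Length Analysis}

Consider two tracks $T$ and $T'$ of a system, with runs $X_0,\dots,X_{2r}$ and $Y_0,\dots,Y_{2r'}$. A common point of $T$ and $T'$ is a {\em crossing}. It lies on exactly two runs of the system, say $X_i$ and $Y_j$, and these have opposite directions. In particular, a crossing is not a turn, and $i+j$ is odd. We call $(i,j)$ the {\em label} of the crossing.

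\begin{lemma}\label{lem:count}
Every system has value at most $n$. A system of value $n$ covers $P$, and in it the crossings of any two tracks of orders $r$ and $r'$ have, from left to right, the label sums $1,3,\dots,2(r+r')-1$.
\end{lemma}
\begin{proof}
Go through the crossings of two tracks from left to right. Neither coordinate of the label decreases. No label repeats, because an ascent and a descent share at most one point. The label sums are therefore strictly increasing odd numbers between $0$ and $2(r+r')$, so there are at most $r+r'$ of them. Summing over all pairs of tracks, we get at most $(q-1)R$ crossings.

Every point of $\Pu\cap\Pd$ is a crossing or one of the $2R$ turns. Hence $|\Pu\cap\Pd|\leqslant(q+1)R=kR$, and
\[|\Pu|+|\Pd|-kR=|\Pu\cup\Pd|+|\Pu\cap\Pd|-kR\leqslant|\Pu\cup\Pd|\leqslant n.\]
If the value is $n$, all of these estimates are equalities.
\end{proof}

In a system of value $n$, the labels of consecutive crossings of two tracks thus differ by $(1,1)$, $(2,0)$ or $(0,2)$. We call a system of value $n$ {\em regular} if the difference is always $(1,1)$.

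\begin{lemma}\label{lem:regular}
There is a regular system.
\end{lemma}
\begin{proof}
The $x$-coordinates of the turns of a track cut $[0,n+1]$ into intervals, one for each run; we call them the {\em spans} of the runs. Let $\Phi$ be the sum of the squared lengths of all spans in a system. By Lemmas~\ref{lem:flow} and~\ref{lem:count} there are systems of value $n$. Choose one that minimizes $\Phi$.

Suppose it is not regular. Then a run $Y$ of some track $T'$ meets the runs $X_i$ and $X_{i+2}$ of another track $T$, in points $c$ and $c'$ respectively. Let $a$ and $b$ be the first and last point of $X=X_{i+1}$. The runs $X$ and $Y$ have the same direction, so they have no point of $P$ in common. We assume that both descend; if both ascend, exchange ``above'' and ``below'' in what follows.

The run $X_i$ ends at $a\neq c$, so $a$ is to the right of and above $c$. Likewise $b$ is to the left of and below $c'$. As $Y$ contains $c$ and $c'$, the polygonal curve $Y$ passes below $a$ and above $b$. Hence the curves $X$ and $Y$ intersect at a point $z$ of the plane that lies strictly between $a$ and $b$.

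Let $T$ and $T'$ exchange their points strictly to the right of $z$. This replaces $X$ and $Y$ by two new runs, one containing $a$ and $c'$, the other containing $c$ and $b$. Both have the same direction as $X$ and $Y$, because $X$ and $Y$ both pass through $z$. All other runs are unchanged. We obtain a system with the same $\Pu$, $\Pd$ and $R$, and thus of value $n$.

The spans of $Y$ and $X$ were $[x_1,x_4]$ and $[x_2,x_3]$ for some $x_1<x_2<x_3<x_4$. The new spans are $[x_1,x_3]$ and $[x_2,x_4]$. So $\Phi$ drops by $2(x_2-x_1)(x_4-x_3)>0$, a contradiction.
\end{proof}

Since $\Phi$ is an integer between $0$ and $q(n+1)^2$, a regular system can be computed in polynomial time, by one minimum-cost flow computation followed by repeated exchanges.

\begin{lemma}\label{lem:long}
In a regular system every inner run has at least $k$ points.
\end{lemma}
\begin{proof}
Let $T$ have order $r\geqslant1$, and let $T'$ be another track, of order $r'$. Their first crossing has label sum $1$, so its first coordinate is at most $1$. Their last crossing has label sum $2(r+r')-1$, so its first coordinate is at least $2r-1$. In between, this coordinate grows in steps of one. Hence each of $X_1,\dots,X_{2r-1}$ contains a crossing with $T'$.

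An inner run therefore contains a crossing with each of the $q-1$ other tracks, as well as two turns. These $q+1=k$ points are distinct, since no point lies on three runs.
\end{proof}

Thus every sequence is the union of $q$ pseudo-$k$-rollercoasters. Moreover, all ascending runs are inner. In the absence of a $k$-ascent the tracks are therefore descents, so Theorem~\ref{thm:ES} is a special case.

It remains to make every chain contain $p_1$ and $p_n$. Replace each of these two points by a tiny copy of $G(2q^2,q)$, and cover the new point set by $q$ pseudo-$k$-rollercoasters. A contiguous part of a pseudo-$k$-rollercoaster is again one. By Proposition~\ref{prop:tight}, neither copy can be covered by $q-1$ of the chains, so every chain visits both copies. Keep the part of each chain from its last point in the left copy to its first point in the right copy, and replace these two points by $p_1$ and $p_n$. No edge changes its direction. This proves Theorem~\ref{thm:main}(a).

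\subsection{Repairing the First and Last Runs}

A short first or last run can be removed or prolonged. Removing gives part (b) of Theorem~\ref{thm:main}, and prolonging gives part (c).

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a regular system, and call an outer run {\em short} if it has at most $q$ points. From every track delete the points of its short outer runs, except for turns. By Lemma~\ref{lem:long}, each track becomes a $k$-rollercoaster or empty. A point that is no longer covered lies on a short outer run $X$ and is not in $\Pu$. The number of such points on $X$ is at most
\[\delta(X)=q-|X\cap\Pu|.\]

Let $j$ be the number of tracks of positive order, so that there are $q+j$ outer runs. An outer run $X$ meets the ascending runs of each of these $j$ tracks at most once: in a turn if it belongs to that track, and otherwise, by regularity, in at most one crossing. Hence $\delta(X)\geqslant q-j\geqslant0$ for every outer run, short or not.

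Next we count the points of $\Pu$ on outer runs. There are $2j$ turns among them. Two tracks of positive order contribute their first and their last crossing. A track of order $r\geqslant1$ and a track of order $0$ have $r$ crossings, all on the single run of the latter, and regularity forces $r=1$. The total is $2j+j(j-1)+j(q-j)=j(q+1)$. Summing over all outer runs,
\[\sum_X\delta(X)=q(q+j)-j(q+1)=q^2-j.\]
So at most $q^2-j$ points are missed, which proves the first bound.

If $j=q$, or if some outer run is not short, then at most $q^2-j-(q-j)=q(q-1)$ points are missed. Otherwise some track has order $0$, so all orders are at most $1$, and our rollercoasters are just $j\leqslant q-1$ ascents. In that case repeat the construction with $P$ turned upside down. Either we succeed, or we obtain $j'\leqslant q-1$ descents of $P$ that miss at most $q^2-j'$ points.

Suppose that both attempts fail. If $j=0$ or $j'=0$, then $n\leqslant q^2$. Otherwise, as an ascent and a descent share at most one point,
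\[n\leqslant jj'+(q^2-j)+(q^2-j')=2q^2+(j-1)(j'-1)-1<2q^2+(q-2)^2.\qedhere\]
\end{proof}

The same construction shows that a sequence can come close to the worst case of Theorem~\ref{thm:KM} only if it is a union of few monotone subsequences.

\begin{corollary}
Let $z$ be the least number of monotone subsequences that cover $S$. If $z\geqslant5q$, then $S$ contains a $k$-rollercoaster of length at least
\[\frac nq+\frac{q-1}{2q}\,(z-5q).\]
\end{corollary}
\begin{proof}
A regular system has $2R+q$ runs, so $R\geqslant(z-q)/2$. It has $(q-1)R$ crossings, so its tracks have total length $n+(q-1)R$. The deletion above takes at most $2(q-1)$ points from each track. The remaining total length is at least $n+(q-1)(R-2q)$, and we take the longest of the $q$ chains.
\end{proof}

To prolong runs we use the {\em core} $P^\circ$, the set of points at which one monotone chain of $k$ points ends and another one starts. The core, the bound on its size, and the two horizontal cuts in the next proof are due to Kim and Manea~\cite{KM}.

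\begin{lemma}\label{lem:core}
We have $|P^\circ|\geqslant n-2q^2$. Moreover, there are auxiliary points $a$ to the left of $P$ and $b$ to the right of $P$ with the following property. If $(a,c_1,\dots,c_m,b)$ is a pseudo-$k$-rollercoaster with $m\geqslant1$ and $c_1,\dots,c_m\in P^\circ$, then $c_1,\dots,c_m$ lie on a $k$-rollercoaster of length $m+2q$ in $P$.
\end{lemma}
\begin{proof}
The points at which no monotone chain of $k$ points ends contain no such chain, so by Theorem~\ref{thm:ES} there are at most $q^2$ of them. The same holds for starting points, which gives the bound on $|P^\circ|$.

Suppose that $p$ ends a $k$-ascent but no $k$-descent, and that $p'$ ends a $k$-descent but no $k$-ascent. Then $p$ is above $p'$, since otherwise the chain ending at the earlier of the two points could be continued to the later one. Choose for $a$ a new height, below all points of the first kind and above all points of the second kind. Then every core point above $a$ ends a $k$-ascent, and every core point below $a$ ends a $k$-descent. Symmetrically, choose $b$ so that every core point above $b$ starts a $k$-descent and every core point below $b$ starts a $k$-ascent.

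We can now replace the edge $ac_1$ by a monotone chain in $P$ that has $q$ edges, has the same direction, and ends at $c_1$. We treat $c_mb$ likewise. The first and last run then have at least $k$ points, and the other runs do not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $n>2q^2$, the core is nonempty. Apply part (a) to $P^\circ\cup\{a,b\}$, and replace any chain without a core point by a copy of a chain that has one. Lemma~\ref{lem:core} turns these chains into $q$ $k$-rollercoasters that cover $P^\circ$. Their total length is at least $|P^\circ|+2q^2\geqslant n$.
\end{proof}

All steps above take polynomial time. Together with Proposition~\ref{prop:tight}, this completes the proof of Theorem~\ref{thm:main}.

\subsection{An Algorithm for a Heavy Rollercoaster}

If the points carry nonnegative weights, then one of the chains in Theorem~\ref{thm:main}(a) has at least a $1/q$ fraction of the total weight. The sequences $G(m,q)$ show that this fraction is optimal. Such a chain can be found without computing a flow.

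\begin{theorem}\label{thm:heavy}
Let $p_2,\dots,p_{n-1}$ have nonnegative weights with sum $W$. A pseudo-$k$-rollercoaster from $p_1$ to $p_n$ of weight at least $W/q$ can be computed in $O(n\log k)$ time. If $n>2q^2$, a $k$-rollercoaster of length at least $\lceil n/q\rceil$ can be computed in the same time.
\end{theorem}
\begin{proof}
Say that a pseudo-$k$-rollercoaster has {\em type ${\uparrow}s$} if its last run ascends and either has at least $s$ edges or is the only run. Define type ${\downarrow}s$ in the same way for a descending last run. Write $Cp$ for the chain $C$ followed by the point $p$. We sweep from left to right and maintain $q$ slots. Slot $s$ holds a swept point $t_s$, a number $g_s$, and two chains $A_s$ and $D_s$ from $p_1$ to $t_s$.

\begin{invariant*}
The heights of $t_1,\dots,t_q$ are nondecreasing. Both $A_s$ and $D_s$ have weight at least $g_s$, and $g_1+\dots+g_q$ is the weight swept so far. For every later point $p$, the chain $A_sp$ has type ${\uparrow}s$ if $p$ is above $t_s$, and the chain $D_sp$ has type ${\downarrow}(k-s)$ if $p$ is below $t_s$.
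\end{invariant*}

Initially $t_s=p_1$, $g_s=0$ and $A_s=D_s=(p_1)$ for all $s$. Let $p$ be the next point among $p_2,\dots,p_{n-1}$, and let $j$ be the number of slots whose point is below $p$. We choose a slot $s$ and two chains $A$ and $D$ ending at $p$.

\medskip\noindent{\bf Case 1:} $j=0$. Let $s=1$ and $A=D=D_1p$. This chain has type ${\downarrow}q$, so it is allowed to turn at $p$. Appending a higher point gives type ${\uparrow}1$, and appending a lower point gives type ${\downarrow}q$, as slot $1$ requires.

\medskip\noindent{\bf Case 2:} $j=q$. Symmetrically, let $s=q$ and $A=D=A_qp$.

\medskip\noindent{\bf Case 3:} $0<j<q$. Let $A=A_jp$ and $D=D_{j+1}p$. Appending a higher point to $A$ gives type ${\uparrow}(j+1)$, and appending a lower point to $D$ gives type ${\downarrow}(k-j)$. This meets the requirements of slot $j$ and also those of slot $j+1$. Choose $s\in\{j,j+1\}$ with the smaller value $g_s$.

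\medskip
In each case $A$ and $D$ have weight at least $g_s+w$, where $w$ is the weight of $p$. We overwrite slot $s$ with $p$, $g_s+w$, $A$ and $D$. The heights stay sorted, so the invariant is preserved. At the end some slot has $g_s\geqslant W/q$, and we return $A_sp_n$ or $D_sp_n$, according to whether $p_n$ is above or below $t_s$. We store chains by backward pointers and initialize a slot only when it is first accessed. Each point then costs one binary search among the slots and constant further work.

For the second claim, run the sweep on $P^\circ\cup\{a,b\}$ with unit weights and apply Lemma~\ref{lem:core}. The result has length at least $(n-2q^2)/q+2q=n/q$. To compute $P^\circ$, $a$, $b$ and the two extensions, use the algorithm for longest increasing subsequences in~\cite{Fre}, which stores for each length the lowest endpoint of an ascent of that length. A point ends a $k$-ascent exactly when it is above the current entry for length $q$, so only $q$ entries are needed. Four such passes, one for each reflection of $P$, take $O(n\log k)$ time.
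\end{proof}

\section{Caterpillars}\label{sec:cat}

All point sets in this section are in general orthogonal position. We begin with paths. The proof removes a bounded number of points at a time by means of Theorem~\ref{thm:ES}, as Kim and Manea~\cite{KM} do for rollercoasters. The additional observation is that this also controls the parity of the runs.

\begin{theorem}\label{thm:path}
For $n\geqslant2$, every set of $2n-2$ points admits an $x$-monotone straight-through drawing of the $n$-vertex path.
\end{theorem}
\begin{proof}
Let $Q_0$ be a set of $4m+1$ points, and let $Q_{i+1}$ be the set of last points of monotone triples in $Q_i$. The set $Q_i\setminus Q_{i+1}$ contains no monotone triple, so it has at most four points. Hence $Q_m$ is nonempty. Tracing back from a point of $Q_m$ gives a chain $c_0,c_1,\dots,c_{2m}$ in which every triple $(c_{2i},c_{2i+1},c_{2i+2})$ is monotone. Passing horizontally through the points of even index and vertically through those of odd index gives an $x$-monotone straight-through drawing.

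This drawing can be continued horizontally at both ends. So it extends by one vertex to any point on its right, and likewise on its left. If $n=2m+2$, we reserve the rightmost point for this purpose and need $4m+2=2n-2$ points. If $n=2m+3$, we reserve the leftmost point too and need $4m+3=2n-3$ points.
\end{proof}

The examples in~\cite{BCD} show that the factor $2$ is optimal. For caterpillars, the constructions in~\cite{BBC,BCD} follow an $x$-monotone chain. We instead let the spine grow outwards in whichever direction the points permit. Turning a free ray towards the side that has more points is a standard step for L-shaped drawings~\cite{AHS,BCD}; we combine it with nested boxes.

\begin{theorem}\label{thm:cat}
Every set of at least $\frac83n$ points admits a planar L-shaped drawing of the $n$-vertex top-view caterpillar.
\end{theorem}
\begin{proof}
Let the spine be $v_0,\dots,v_{m+1}$, where $v_1,\dots,v_m$ have degree $4$. Then $n=3m+2$, so we can choose a set $Q_{m+1}$ of $8m+3$ of the given points. For $i=m+1,m,\dots,1$ we obtain $Q_{i-1}$ from $Q_i$ by removing extreme points on two opposite sides: the leftmost and rightmost ones if $i$ is odd, and the lowest and highest ones if $i$ is even. We remove one point per side for $i=m+1$, and four per side otherwise. Thus $Q_0$ is a single point. Let $B_i$ be the bounding box of $Q_i$.

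\begin{invariant*}
After step $i\leqslant m$, the vertices $v_0,\dots,v_i$ and the two side leaves of each of $v_1,\dots,v_i$ are drawn without crossings inside $B_i$. A ray from $v_i$, horizontal for even $i$ and vertical for odd $i$, meets the drawing only in $v_i$. For $i\geqslant1$ it continues the last segment of the spine, and the two side leaves of $v_i$ attach from opposite sides of it.
\end{invariant*}

In step $0$ we put $v_0$ on the point of $Q_0$ and take a horizontal ray. Consider step $i$ with $1\leqslant i\leqslant m$. After a rotation we may assume that the ray from $v_{i-1}$ points to the right. By construction, four points of $Q_i$ lie strictly to the right of $B_{i-1}$. Let $c$ be the rightmost one. Two of the other three lie on the same side of the ray, say above it. Call them $a$ and $b$, with $a$ to the left of $b$.

Put $v_i$ on $b$. The spine edge follows the ray until it is directly below $b$, and then goes up. One leaf edge goes from $b$ to the left and then vertically to $a$. It stays above the ray and to the right of $B_{i-1}$, so it crosses nothing. The other leaf edge goes from $b$ to the right and then vertically to $c$, through a region in which nothing has been drawn. All three edges lie in $B_i$, and the upward ray from $b$ is free. Hence the invariant holds.

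Finally, $Q_{m+1}$ has a point beyond $B_m$ in the direction of the ray from $v_m$. We put $v_{m+1}$ there, and reach it by following the ray and bending once.
\end{proof}

\begin{thebibliography}{11}

\bibitem{AHS} O.~Aichholzer, T.~Hackl, and M.~Scheucher. Planar L-shaped point set embeddings of trees. In {\em European Workshop on Computational Geometry (EuroCG)}, 2016.

\bibitem{BBC} T.~Biedl, A.~Biniaz, R.~Cummings, A.~Lubiw, F.~Manea, D.~Nowotka, and J.~Shallit. Rollercoasters and caterpillars. In {\em ICALP 2018}, LIPIcs 107, 18:1--18:15. arXiv:1801.08565.

\bibitem{BCD} T.~Biedl, T.~M. Chan, M.~Derka, K.~Jain, and A.~Lubiw. Improved bounds for drawing trees on fixed points with L-shaped edges. In {\em Graph Drawing 2017}. arXiv:1709.01456.

\bibitem{Dil} R.~P. Dilworth. A decomposition theorem for partially ordered sets. {\em Annals of Mathematics}, 51:161--166, 1950.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. {\em Compositio Mathematica}, 2:463--470, 1935.

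\bibitem{Frank} A.~Frank. On chain and antichain families of a partially ordered set. {\em Journal of Combinatorial Theory, Series B}, 29:176--184, 1980.

\bibitem{Fre} M.~L. Fredman. On computing the length of longest increasing subsequences. {\em Discrete Mathematics}, 11:29--35, 1975.

\bibitem{GMS} P.~Gawrychowski, F.~Manea, and R.~Serafin. Fast and longest rollercoasters. In {\em STACS 2019}. arXiv:1810.07422.

\bibitem{KM} S.~Kim and F.~Manea. Exact guarantees and faster algorithms for $k$-rollercoasters. arXiv:2611.26297, 2026.

\bibitem{Sch} A.~Schrijver. {\em Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Sei} A.~Seidenberg. A simple proof of a theorem of Erd\H{o}s and Szekeres. {\em Journal of the London Mathematical Society}, 34:352, 1959.

\end{thebibliography}
\end{document}
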